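\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\DeclareMathOperator\GG{G}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\OO{O}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\Ree{Re}
\DeclareMathOperator\Imm{Im}
\def\d{\mathrm{d}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}

\begin{document}

\title{A genuine coassociative fibration of the\\ Bryant--Salamon $\GG_2$ manifold $\Lambda^2_-(T^*\C\P^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karigiannis--Lotay fibred two of the three Bryant--Salamon $\GG_2$ manifolds by coassociative 4-folds. On the third, $\Lambda^2_-(T^*\C\P^2)$, they obtained a family whose members intersect one another and are singular in codimension one. We construct a genuine coassociative fibration of this manifold, and of its asymptotic cone, over $\R^3$. The smooth fibres are asymptotically conical copies of $\R\times\R\P^3$, and the singular fibres lie over three arcs with a common endpoint. On the cone the fibration is explicit and real analytic. On the complete manifold it is of class $C^{3,\alpha}$ for every $\alpha<1$. We show that every genuine coassociative fibration whose fibres are preserved by a subgroup of $\SU(3)$ of dimension at least three factors through this one, and that on the complete manifold no such fibration is of class $C^4$.
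\end{abstract}

\tableofcontents

\section{Introduction}

Fibrations by coassociative 4-folds are expected to play the part in $\GG_2$ geometry that special Lagrangian and Lefschetz fibrations play for Calabi--Yau 3-folds; see~\cite{Don}. The first spaces on which to look for them are the three complete holonomy $\GG_2$ manifolds of Bryant--Salamon~\cite{BS}: the spinor bundle of $\mathcal S^3$, and the bundles of anti-self-dual 2-forms over $\mathcal S^4$ and $\C\P^2$.

Karigiannis--Lotay~\cite{KL} studied all three. For the first two they found a projection to a 3-manifold with coassociative fibres. For
\[
M=\Lambda^2_-(T^*\C\P^2)\qquad\text{and its asymptotic cone}\qquad M_0=\R^+\times\SU(3)/T^2,
\]
their result~\cite[Theorem 6.1]{KL} is weaker, as they point out in~\cite[Remark 6.2]{KL}. It gives a 3-parameter family of $\SU(2)$-invariant coassociatives covering the space, but a generic member meets a 2-parameter family of other members, and the singular members form a wall. This example led them to widen the definition of a fibration so as to allow intersecting fibres.

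In this paper we show that the wider definition is not needed. We work with the subgroup $\SO(3)\subseteq\SU(3)$. No circle in $\SU(3)$ commutes with it, so the coassociative condition is a system of ODEs on a 4-dimensional orbit space with no further continuous symmetry coming from $\SU(3)$. Nevertheless, we find coordinates in which the system reduces to one scalar equation, and on the cone to none. Table~\ref{table:compare} compares the outcome with~\cite{KL}.

\begin{table}[H]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & \cite[Theorem 6.1]{KL} & Theorem~\ref{thm:main}\\
\hline
Symmetry of the fibres & $\SU(2)$ & $\SO(3)$\\
Distinct fibres & may intersect & are disjoint\\
Global projection & none & an open map onto $\R^3$\\
Generic fibre & $\mathcal O_{\C\P^1}(-1)$ & $\R\times\R\P^3$\\
Singular fibres occur in & codimension 1 & codimension 2\\
\hline
\end{tabular}
\caption{The two invariant families of coassociatives in $M$ and $M_0$}\label{table:compare}
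\end{table}

\textbf{Summary of results and organization of the paper.} Section~\ref{sec:prelim} relates invariant coassociatives to a gradient flow and proves a lemma on first integrals near a resonant saddle. Section~\ref{sec:BS} describes the Bryant--Salamon structure in terms of unitary frames.

The fibration is constructed in \S\ref{sec:fibration}, where Theorem~\ref{thm:main} identifies every fibre. Its discriminant is a graph with three unbounded edges and one vertex. Over an edge, the fibre is a copy of $T^*\mathcal S^2$ crossing a copy of $\mathcal O_{\C\P^1}(-4)$ along a 2-sphere. In $M$, the fibre over the vertex is a chain of three components, the middle one being the zero section. With natural multiplicities, the fibres vary continuously as currents. Together with~\cite[Theorems 4.1 and 5.1]{KL}, this shows that \emph{each Bryant--Salamon $\GG_2$ manifold, and each of their cones, admits a coassociative fibration with disjoint fibres.}

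In \S\ref{sec:sharp} we prove Theorem~\ref{thm:sharp}, which says that the result cannot be improved among fibrations with this much symmetry: the fibres are forced, and on $M$ the projection cannot be made $C^4$. We do not decide whether $M$ has a $C^\infty$ coassociative fibration with less symmetry; see Remark~\ref{rmk:open}.

\textbf{Links to related work.} The strategy of sweeping out a Bryant--Salamon manifold by cohomogeneity one coassociatives, and the use of the multi-moment maps of Madsen--Swann~\cite{MS} in this setting, come from~\cite{KL}. Invariant coassociatives in $\Lambda^2_-(T^*\mathcal S^4)$ were studied earlier by Kawai~\cite{Kaw}. Later, Trinca~\cite{Tri} treated Cayley fibrations of the Bryant--Salamon $\mathrm{Spin}(7)$ manifold, and Aslan--Trinca~\cite{AT} treated $\GG_2$ manifolds with $T^2\times\SU(2)$ symmetry, which $M$ does not have. Both papers use the wider notion of fibration. The two cones to which our fibres are asymptotic have as links two of the homogeneous Lagrangians classified by Storm~\cite{Sto}, and one component of our most singular fibre is an instance of the construction of Karigiannis--Min-Oo~\cite{KM}. Our adapted coordinates are modelled on the $T^2$-invariant special Lagrangian fibration of $\C^3$ due to Harvey--Lawson~\cite{HL}. Joyce~\cite{Joy} has argued that special Lagrangian fibrations are generically not smooth. The loss of smoothness found here has a different source, a resonance, and occurs although the discriminant has codimension two.

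\textbf{Coassociative fibrations.} Submanifolds are embedded throughout, and we use the following strict notion.

\begin{dfn}\label{dfn:genuine}
A \emph{genuine coassociative fibration} of a $\GG_2$ manifold is a continuous map $\pi$ onto a smooth 3-manifold $\mathcal B$ such that
\begin{itemize}
\item every fibre is a coassociative submanifold away from a closed subset of zero 3-dimensional Hausdorff measure;
\item over a dense open subset of $\mathcal B$, the map $\pi$ is a smooth fibre bundle.
\end{itemize}
\end{dfn}

\section{Preliminaries}\label{sec:prelim}

\subsection{Multi-moment maps and invariant coassociatives}

Let $\varphi$ be a torsion-free $\GG_2$-structure with dual 4-form $\psi$. A 4-dimensional submanifold is \emph{coassociative} if $\varphi$ vanishes on it, and it is then oriented and calibrated by $\psi$. Suppose that $G=\SO(3)$ or $\SU(2)$ acts preserving $\varphi$, with standard generators $K_1,K_2,K_3$, and that $\varphi(K_1,K_2,K_3)=0$. For any invariant 3-form $\beta$, Cartan's formula gives
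\begin{equation}\label{eq:cartan}
\d\big(\beta(K_1,K_2,K_3)\big)=-(\d\beta)(K_1,K_2,K_3,\cdot).
\end{equation}
A \emph{multi-moment map} is an invariant function $\nu$ with
\[
\d\nu=4\,\psi(K_1,K_2,K_3,\cdot),
\]
where the factor 4 is for later convenience.

An orthonormal triple $e_1,e_2,e_3$ with $\varphi(e_1,e_2,e_3)=0$ lies in exactly one coassociative plane, and $\psi(e_1,e_2,e_3,\cdot)^\sharp$ completes it to an orthonormal basis of that plane~\cite{HL}. This has the following consequence.

\begin{lem}\label{lem:gradient}
We have $|\nabla\nu|=4|K_1\wedge K_2\wedge K_3|$, so the critical points of $\nu$ are the points on orbits of dimension less than three. Away from these, an invariant 4-dimensional submanifold is coassociative if and only if it is tangent to $\nabla\nu$.
\end{lem}

We call the union of the $G$-translates of a non-constant maximal gradient trajectory a \emph{leaf}. Note that the gradient flow preserves stabilizers.

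\subsection{Two facts about flows}

We use the following standard results.
\begin{itemize}
\item (\L ojasiewicz~\cite{Loj}.) For a real analytic function and metric, a gradient trajectory that has an accumulation point in forward time converges to that point, which is critical.
\item (Fenichel~\cite{Fen}.) Suppose a smooth vector field vanishes on a submanifold $A$, and its linearization normal to $A$ has no eigenvalue on the imaginary axis. Then each point of $A$ has unique smooth stable and unstable manifolds. They are tangent to the corresponding eigenspaces and depend smoothly on the point.
\end{itemize}

\subsection{First integrals near a resonant saddle}

Let the circle act on $\R\times\C^2$ by $(t,z,w)\mapsto(t,e^{i\theta}z,e^{-2i\theta}w)$, and let $Y_0$ be the vector field $(\dot t,\dot z,\dot w)=(0,-z,2w)$. Then $t$ and $\zeta=z^2w$ are invariant first integrals of $Y_0$. The next lemma says how much of this survives a perturbation.

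\begin{lem}\label{lem:saddle}
Let $Y$ be a smooth circle-invariant vector field near the origin which vanishes on the $t$-axis and has linearization $Y_0$ at each point of the axis. Suppose that either
\begin{itemize}
\item[(i)] $Y$ is invariant under $(t,z,w)\mapsto(t,-z,-w)$, or
\item[(ii)] $Y$ has a smooth invariant first integral whose $t$-derivative at the origin is non-zero.
\end{itemize}
Then near the origin $Y$ has an invariant first integral $I$, with values in $\R\times\C$, which is $C^{3,\alpha}$ for all $\alpha<1$, is smooth where $z\ne0$, and is a submersion at the points of the stable manifold of the origin other than the origin itself.
\end{lem}

\begin{proof}
\emph{Step 1: coordinates.} Write the stable and unstable manifolds of $(t,0,0)$ as graphs over the $z$-plane and the $w$-plane. An equivariant change of coordinates, tangent to the identity along the axis, turns them into $\{(t,z,0)\}$ and $\{(t,0,w)\}$. It preserves $\{z=0\}$, which is the fixed set of $\theta=\pi$. Let $\mathfrak z$, $\mathfrak w$ be the ideals of smooth functions vanishing on $\{z=0\}$, $\{w=0\}$, and let $\mathfrak m=\mathfrak z+\mathfrak w$. Then
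\begin{equation}\label{eq:ideals}
Yt\in\mathfrak z\mathfrak w,\qquad Yz+z\in\mathfrak z\mathfrak m,\qquad Yw-2w\in\mathfrak w\mathfrak m.
\end{equation}
After dilating $(z,w)$ and cutting off, we may assume that $Y$ is defined everywhere, that $Y-Y_0$ has compact support, and that the coefficients implicit in~\eqref{eq:ideals} are uniformly small. Let $\Phi_\eta$ be the flow. For $\eta\geq0$ we have $|z\circ\Phi_\eta|\le e^{-\eta/2}|z|$ and $|w\circ\Phi_{-\eta}|\le e^{-\eta}|w|$, and each derivative of $\Phi_{\pm\eta}$ grows at most exponentially in $\eta$.

\emph{Step 2: an approximate first integral.} We claim that near the origin there is a smooth invariant map $P=(P_1,P_2)$ to $\R\times\C$ with
\begin{equation}\label{eq:approx}
\partial_tP_1(0)\ne0,\qquad P_2-\zeta\in\mathfrak m^4,\qquad YP=E(t,\zeta),
\end{equation}
where $E$ is smooth, compactly supported and $O(|\zeta|^2)$.

We first work with formal series in $z,\bar z,w,\bar w$ whose coefficients are smooth in $t$. A monomial $z^a\bar z^{a'}w^b\bar w^{b'}$ is invariant if $a-a'=2(b-b')$, and $Y_0$ multiplies it by $2(b+b')-(a+a')$. So the invariant monomials killed by $Y_0$ are the $\zeta^b\bar\zeta^{b'}$. As $Y-Y_0$ raises the degree, we can remove all other monomials one degree at a time. We obtain invariant series $P_1=t+O(\mathfrak m^2)$ and $P_2=\zeta+O(\mathfrak m^4)$ such that $YP$ is a series in $\zeta,\bar\zeta$ without constant term. The series $YP_2$ has order at least four, so it has no term linear in $\zeta,\bar\zeta$. In case (i) the same holds for $YP_1$, which is even in $(z,w)$. In case (ii) we instead take $P_1$ to be the given first integral.

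By Borel's lemma we may realize $P$ and $E$ by smooth invariant maps, and then $e=YP-E$ is flat along the axis. We remove it by the classical method of Sternberg~\cite{Ste} (see also~\cite{GS}). Cut $e$ off to have compact support. Using a cutoff function of $|z|^2/(|z|^2+|w|^2)$, write $e=e'+e''$ with $e'$ flat along $\{z=0\}$ and $e''$ flat along $\{w=0\}$. By Step 1 the integrals in
\[
\tilde e=-\int_0^\infty e'\circ\Phi_\eta\,\d\eta+\int_0^\infty e''\circ\Phi_{-\eta}\,\d\eta
\]
converge with all derivatives, and $\tilde e$ is flat along the axis. Since $Y\tilde e=e$, replacing $P$ by $P-\tilde e$ proves the claim.

\emph{Step 3: the correction.} Let $\chi$ be a cutoff function equal to 1 near 0 and supported in $[0,\frac14)$. For $z\neq0$ put
\[
J=\int_0^\infty\big(\chi(|z|)E\big)\circ\Phi_{-\eta}\,\d\eta.
\]
This is smooth, and $YJ=\chi E$, so $I=P-J$ is a first integral near the origin.

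To estimate $J$, take initial points with $|t|,|w|\le1$ and $\frac12\delta\le|z|\le2\delta$, where $\delta$ is small. Along the backward flow write $z=\delta e^{\eta}\hat z$ and $w=e^{-2\eta}\hat w$. By~\eqref{eq:ideals}, for $0\le\eta\le\log(1/\delta)$ the variables $(t,\hat z,\hat w)$ obey an ODE whose right hand side has $C^k$ norm at most $C_k(\delta e^\eta+e^{-2\eta})$ on a fixed bounded set, with $C_0$ small. The integral of this bound over the interval is at most $\frac32C_k$. Hence $(t,\hat z,\hat w)$ moves by less than $\frac14$, and by Gronwall's inequality its derivatives with respect to its initial value are bounded independently of $\delta$. In particular the integrand of $J$ vanishes for $\eta\ge\log(1/\delta)$. Before that time it is $O(\delta^4)$, together with all these derivatives, because $\zeta=\delta^2\hat z^2\hat w$. Therefore
\[
|D^kJ|\le C_k'\,|z|^{4-k}\log(1/|z|)\qquad\text{for all }k\geq0,
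\]
and $J$ extends by zero across $\{z=0\}$ as a $C^{3,\alpha}$ map for all $\alpha<1$.

Finally, $J$ vanishes to second order on the invariant set $\{w=0\}$, so $\d I=\d P$ there. At $(0,z,0)$ we have $\d P_1=\partial_tP_1(0)\,\d t+O(|z|)$ and $\d P_2=z^2\d w+O(|z|^3)$. Thus $I$ is a submersion there for small $z\ne0$.
\end{proof}

\section{The Bryant--Salamon $\GG_2$ manifold}\label{sec:BS}

From now on $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$. The anti-self-dual 2-forms on $\C\P^2$ are the primitive $(1,1)$-forms, so
\[
M=\{(\ell,a):\ell\in\C\P^2,\ a\text{ a traceless Hermitian $3\times3$ matrix},\ a\ell=0\}.
\]
A point off the zero section can be written as
\[
\ell=[f_1],\qquad a=r(f_2f_2^*-f_3f_3^*),\qquad r>0,
\]
where $f_1,f_2,f_3$ are the columns of a matrix $U\in\SU(3)$, unique up to the diagonal torus $T^2$. This identifies $M\setminus\C\P^2$ with $M_0=\R^+\times\F$, where $\F=\SU(3)/T^2$.

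Let $(\theta_{ab})=U^{-1}\d U$, and put $\theta_i=\theta_{jk}$, $\omega_i=\frac{\sqrt{-1}}2\theta_i\wedge\bar\theta_i$ and $\Theta=\theta_1\wedge\theta_2\wedge\theta_3$. The Maurer--Cartan equation gives
\begin{equation}\label{eq:MC}
\d\omega_i=\Imm\Theta,\qquad \d\Theta=4\sum\omega_j\wedge\omega_k.
\end{equation}
For $c\ge0$ define
\[
s=r^2,\qquad W_1=s+c,\qquad W_2=W_3=s,\qquad b_i=W_i^{-1},\qquad y=\sqrt{W_1W_2W_3}.
\]
In this notation (compare~\cite{CS}) the Bryant--Salamon structure is
\begin{gather}
g_c=\frac{\d s^2}{16y}+y\sum b_i|\theta_i|^2,\label{eq:metric}\\
\varphi_c=\sqrt y\Big(\tfrac14\d s\wedge\sum b_i\omega_i+\Imm\Theta\Big),\qquad
\psi_c=\sum W_i\,\omega_j\wedge\omega_k+\tfrac14\d s\wedge\Ree\Theta.\label{eq:forms}
\end{gather}
Indeed, $4g_c$ is the metric of~\cite[\S3.2]{KL}, with the same $r$ and $c$. The forms~\eqref{eq:forms} are those of a $\GG_2$-structure with metric $g_c$, and they are closed by~\eqref{eq:MC}. As the holonomy is $\GG_2$, the form $\varphi_c$ is a constant multiple of the one in~\cite{KL}.

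For $c>0$ the structure is real analytic and complete on $M$. For $c=0$ it is a cone on $M_0$ with radius $R=\sqrt r$. In arguments that cover both cases, $M$ is to be read as $M_0$ when $c=0$.

\section{The SO(3)-invariant fibration}\label{sec:fibration}

Let $\SO(3)\subseteq\SU(3)$ be the subgroup of real matrices. It preserves the complex bilinear dot product on $\C^3$, and hence the functions
\[
p_i=f_i\cdot f_i,\qquad q_i=f_j\cdot f_k,\qquad x_i=|q_i|^2,\qquad Q=q_1q_2q_3.
\]
Of these, $|p_i|$, $x_i$ and $Q$ descend to $\F$. We need the following invariant subsets:
\begin{itemize}
\item the conic $\mathcal C=\{p_1=0\}$ and the real projective plane $\R\P^2=\{|p_1|=1\}$ in the zero section;
\item the 2-plane bundle $\mathcal E=\{(\ell,a):\bar\ell=\ell,\ \bar a=a\}$ over $\R\P^2$;
\item the real flag manifold $L_+=\{x_1=x_2=x_3=0\}\cong\SO(3)/\Z_2^2$ and $L_-=\{x_1=x_2=x_3=\frac49\}\cong\R\P^3$ in $\F$, and the cones $C_\pm=\R^+\times L_\pm$.
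\end{itemize}
In this section we prove our main result.

\begin{thm}\label{thm:main}\leavevmode
\begin{itemize}
\item[(a)] For every $c>0$ there is an $\SO(3)$-invariant genuine coassociative fibration $\pi_c:M\to\R^3$ of $(M,\varphi_c)$, with connected fibres. It is locally $C^{3,\alpha}$ for all $\alpha<1$, and it is a real analytic submersion wherever $\SO(3)$ acts freely. Its discriminant is
\[
\Delta_c=\{(0,v,\gamma(v)):v\in\R\}\cup\{(0,0,T):T\ge\gamma(0)\}
\]
for a continuous function $\gamma$, with vertex $\mathbf b_0=(0,0,\gamma(0))$, and the fibres are as follows.
\begin{itemize}
\item[(i)] Over $\R^3\setminus\Delta_c$, the map $\pi_c$ is a trivial bundle with fibre $\R\times\R\P^3$.
\item[(ii)] Over each point of $\Delta_c\setminus\{\mathbf b_0\}$, the fibre is the union of two properly embedded coassociatives $N_1\cong T^*\mathcal S^2$ and $N_2\cong\mathcal O_{\C\P^1}(-4)$, which meet exactly in their common zero section.
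\item[(iii)] The fibre over $\mathbf b_0$ is $N_1\cup\C\P^2\cup\mathcal E$, where $N_1\cong T^*\mathcal S^2$ meets $\C\P^2$ in $\mathcal C$ and is disjoint from $\mathcal E$.
\end{itemize}
\item[(b)] The real analytic map
\[
\pi_0=\Big(r^3\Imm Q,\ \ r^2(x_2-x_3),\ \ r^2\big(x_1-\tfrac12(x_2+x_3)\big)\Big):M_0\to\R^3
\]
is a genuine coassociative fibration of $(M_0,\varphi_0)$. Statements (i) and (ii) hold with $\gamma(v)=-\frac12|v|$, and the fibre over the origin is $C_-\sqcup C_+$.
\item[(c)] Let $\nu$ be the multi-moment map~\eqref{eq:nu}. Then $(\pi_c,\nu)$ induces a homeomorphism $M/\SO(3)\to\R^4$ if $c>0$, and $M_0/\SO(3)\to\R^4\setminus\{0\}$ if $c=0$. In particular $\pi_c$ is open. If the singular fibres are counted as
\[
N_1+2N_2,\qquad N_1+2\,\C\P^2+4\mathcal E,\qquad C_-+4C_+,
\]
then the fibres depend continuously, as currents, on the point of $\R^3$.
\end{itemize}
\end{thm}

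The asymptotic geometry of the fibres is given in Proposition~\ref{prop:AC}.

\subsection{SO(3) action}

The map $U\mapsto S=U^TU$ identifies $\SO(3)\backslash\SU(3)$ with the symmetric matrices in $\SU(3)$. The entries of $S$ are $S_{ii}=p_i$ and $S_{jk}=q_i$. Set
\[
n=1-x_1-x_2-x_3,\qquad \sigma=x_1x_2+x_2x_3+x_3x_1.
\]
The rows of $S$ have unit length, and $\bar S$ is the adjugate of $S$. Hence
\begin{equation}\label{eq:cofactor}
|p_i|^2=n+x_i,\qquad \bar p_i=p_jp_k-q_i^2,\qquad \bar q_i=q_jq_k-p_iq_i.
\end{equation}
The last identity gives $p_1q_1^2=Q-x_1$. Combining this with the first two, and then taking its squared modulus, we obtain
\begin{equation}\label{eq:relations}
p_1p_2p_3-Q=n,\qquad 2\Ree Q=\sigma.
\end{equation}

\begin{lem}\label{lem:orbits}
The stabilizers of the $\SO(3)$ action are given in Table~\ref{table:orbits}. In particular, the action is free exactly on the dense open set $M^\circ=\{r>0,\ \sigma>0\}$. The functions $(r,x_1,x_2,x_3,Q)$ identify $M^\circ/\SO(3)$ with the real analytic manifold
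\begin{equation}\label{eq:quotient}
\{r>0,\ x_i>0,\ |Q|^2=x_1x_2x_3,\ 2\Ree Q=\sigma\}.
\end{equation}
An orbit outside $M^\circ$ is determined by $(r,x_1,x_2,x_3)$ if $r>0$, and by $|p_1|$ if $r=0$.
\end{lem}

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|}
\hline
$r$ & Condition & Stabilizer\\
\hline
$>0$ & $\sigma>0$ & trivial\\
$>0$ & $0<x_i<1$, $x_j=x_k=0$ & $\Z_2$\\
$>0$ & $x_i=1$, $x_j=x_k=0$ & $\SO(2)$\\
$>0$ & $x_1=x_2=x_3=0$ & $\Z_2^2$\\
\hline
$0$ & $p_1=0$ & $\SO(2)$\\
$0$ & $0<|p_1|<1$ & $\Z_2$\\
$0$ & $|p_1|=1$ & $\OO(2)$\\
\hline
\end{tabular}
\caption{$\SO(3)$ stabilizers}\label{table:orbits}
\end{table}

\begin{proof}
The orbits in $\F$ correspond to the matrices $S$ modulo $S\mapsto DSD$ for $D\in T^2$, and the stabilizer is isomorphic to $\{D:DSD=S\}$. If $D$ has entries $\lambda_i$, it multiplies $p_i$ by $\lambda_i^2$ and $q_i$ by $\lambda_i^{-1}$. By~\eqref{eq:relations}, either $\sigma>0$ and no $q_i$ vanishes, or at least two of them vanish. The first four rows follow. The last three follow because each orbit in $\C\P^2$ contains exactly one point $[\cos\vartheta:\sqrt{-1}\sin\vartheta:0]$ with $0\le\vartheta\le\frac\pi4$.

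If no $q_i$ vanishes, then $p_i=(q_jq_k-\bar q_i)/q_i$. Conversely, let $q\in(\C^*)^3$ satisfy $2\Ree Q=\sigma$ and define the $p_i$ by this formula. Then $|p_i|^2=1-x_j-x_k$, and
\[
q_i\bar q_j\,(p_i\bar q_k+q_k\bar p_j+q_j\bar q_i)=\sigma-2\Ree Q=0,
\]
so $S$ is unitary. Its $(2,3)$ cofactor is $\bar q_1\neq0$, so $\det S=1$. Since $(x_1,x_2,x_3,Q)$ embeds $(\C^*)^3/T^2$, this proves~\eqref{eq:quotient}.

If $x_j=x_k=0$, then $[f_i]$ is a real line. The orbits of its stabilizer $\OO(2)$ on $\P(f_i^\perp)$ are the level sets of $|p_j|^2=1-x_i$.
\end{proof}

On $L_-$ the relations~\eqref{eq:quotient} force $Q=\frac8{27}$, so $L_-$ is a single free orbit, as asserted above.

\subsection{The multi-moment map and its gradient}

Let $K_1,K_2,K_3$ generate the rotations $f\mapsto e_a\times f$ about the coordinate axes.

\begin{prop}\label{prop:nu}
We have $\varphi_c(K_1,K_2,K_3)=0$, and a multi-moment map is
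\begin{equation}\label{eq:nu}
\nu=sn+\tfrac c2|p_1|^2=\tfrac12\sum W_i|p_i|^2-\tfrac s2.
\end{equation}
\end{prop}

\begin{proof}
We have $\theta_i(K_a)=-e_a\cdot(\bar f_j\times f_k)$. Since $\bar f_j=f_k\times f_i$, we also have $\bar f_j\times f_k=p_kf_i-q_jf_k$. Taking the determinant of these three vectors and using~\eqref{eq:relations} gives
\[
\Theta(K_1,K_2,K_3)=-(p_1p_2p_3-Q)=-n.
\]
This is real, which proves the first claim.

The three forms $\omega_j\wedge\omega_k$ are the pullbacks of one invariant 4-form on $\C\P^2$ under the three maps $[f_i]$. The orbits in $\C\P^2$ are the level sets of $|f\cdot f|$. So on a dense open set
\[
4(\omega_j\wedge\omega_k)(K_1,K_2,K_3,\cdot)=H(|p_i|^2)\,\d|p_i|^2
\]
for some function $H$. By~\eqref{eq:MC} and~\eqref{eq:cartan}, the sum of these three 1-forms is $\d n=\frac12\sum\d|p_i|^2$. The $\d|p_i|^2$ are generically independent by Lemma~\ref{lem:orbits}, so $H=\frac12$. Now~\eqref{eq:forms} gives
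\[
4\psi_c(K_1,K_2,K_3,\cdot)=\tfrac12\sum W_i\,\d|p_i|^2+n\,\d s=\d\nu.\qedhere
\]
\end{proof}

The function $\nu$ is continuous on $M$ and its differential extends real analytically, so it is real analytic on $M$. Where $r>0$, put
\[
V=\frac{\nabla\nu}{4y},\qquad \Sigma=\sum b_ix_jx_k.
\]
The next computation is the key to the paper. The point is that the same term $\Sigma$ occurs in the derivatives of all three $x_i$ and of $Q$.

\begin{prop}\label{prop:flow}
We have
\begin{equation}\label{eq:flow}
Vs=4n,\qquad Vx_i=-2n(b_j+b_k)x_i-\Sigma,\qquad VQ=-2n(b_1+b_2+b_3)Q-\Sigma.
\end{equation}
\end{prop}

\begin{proof}
The first equation follows from~\eqref{eq:metric} and~\eqref{eq:nu}. Lift vectors to $\R^+\times\SU(3)$ so that the diagonal forms $\theta_{aa}$ vanish on them. On such vectors $\d f_i=-\bar\theta_kf_j+\theta_jf_k$, and hence
\begin{equation}\label{eq:dpdq}
\d p_i=2(q_j\theta_j-q_k\bar\theta_k),\qquad \d q_k=p_i\theta_k-p_j\bar\theta_k+q_i\theta_j-q_j\bar\theta_i.
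\end{equation}
The part of $\d\nu$ involving $\theta_k$ is therefore $2\Ree\big(\bar\theta_k(W_jp_j\bar q_k-W_i\bar p_iq_k)\big)$, and~\eqref{eq:metric} gives
\begin{equation}\label{eq:thetaV}
\theta_k(V)=\tfrac12(b_ip_j\bar q_k-b_j\bar p_iq_k).
\end{equation}
Substituting this into~\eqref{eq:dpdq}, we find
\[
2Vq_3=(b_1+b_2)(p_1p_2\bar q_3-\bar p_3q_1q_2)-(b_1|p_2|^2+b_2|p_1|^2)q_3+b_3(p_1q_1\bar q_2+p_2q_2\bar q_1).
\]
By~\eqref{eq:cofactor},
\[
p_1p_2\bar q_3-\bar p_3q_1q_2=-nq_3,\qquad p_1q_1\bar q_2+p_2q_2\bar q_1=(x_1+x_2)q_3-2\bar q_1\bar q_2.
\]
Thus
\[
Vq_3=-\Big(n(b_1+b_2)+\tfrac12\big(b_1x_2+b_2x_1-b_3x_1-b_3x_2\big)\Big)q_3-b_3\bar q_1\bar q_2,
\]
and likewise after cyclic permutation. Multiplying by $2\bar q_3$, taking real parts and using $2\Ree Q=\sigma$ gives $Vx_3$. Multiplying instead by $q_1q_2$ and summing cyclically gives $VQ$, because the terms $b_1x_2+b_2x_1-b_3x_1-b_3x_2$ have cyclic sum zero.
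\end{proof}

\subsection{SO(3) adapted coordinates}

The equations~\eqref{eq:flow} have evident integrating factors. Define real functions $X_i,h,u,v,\tau$ by
\[
X_i=\sqrt{W_jW_k}\,x_i,\qquad h+\sqrt{-1}\,u=yQ,\qquad v=X_2-X_3,\qquad \tau=X_1-\tfrac12(X_2+X_3).
\]
They extend continuously by zero to the zero section, and $M^\circ=\{h>0\}$. Moreover
\begin{equation}\label{eq:v}
v=-\sqrt{r^2+c}\;f_1^Ta\bar f_1
\end{equation}
is real analytic on all of $M$. Proposition~\ref{prop:flow} now reads
\begin{equation}\label{eq:flow2}
VX_i=-\sqrt{W_jW_k}\,\Sigma,\qquad Vh=-y\Sigma,\qquad Vu=0.
\end{equation}
Since $W_2=W_3$, both $u$ and $v$ are first integrals. The relations~\eqref{eq:quotient} become
\begin{equation}\label{eq:constraints}
X_1X_2X_3=h^2+u^2,\qquad 2h=\sum\frac{X_jX_k}{\sqrt{W_i}}.
\end{equation}

\begin{lem}\label{lem:coords}
The map $(u,v,\tau,h):M^\circ/\SO(3)\to\R^3\times\R^+$ is a real analytic diffeomorphism.
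\end{lem}

\begin{proof}
The values of $v$ and $\tau$ determine the differences of the $X_i$. The first equation in~\eqref{eq:constraints} then has a unique solution with all $X_i>0$. The right hand side of the second decreases from $\infty$ to $0$ as $r$ increases from $0$ to $\infty$, so it determines $r$. In both steps the relevant derivative is non-zero, so the solution is real analytic.
\end{proof}

On $M^\circ$ we have $Vh<0$, so we can use $h$ as the parameter along a leaf. By~\eqref{eq:flow2},
\begin{equation}\label{eq:ode}
\frac{\d X_i}{\d h}=\frac1{\sqrt{W_i}},\qquad\text{and so}\qquad \frac{\d\tau}{\d h}=\frac1{\sqrt{r^2+c}}-\frac1r.
\end{equation}
For fixed $u$ and $v$, the second equation is a scalar ODE for $\tau$.

\begin{lem}\label{lem:global}
Every solution of~\eqref{eq:ode} exists for all $h\in(0,\infty)$.
\end{lem}

\begin{proof}
If $c=0$ then $\tau$ is constant. Let $c>0$. The $X_i$ are positive and increasing, so they stay bounded as $h$ decreases. As $h$ increases through a bounded interval, $X_1$ stays bounded and away from zero, because $0<\d X_1/\d h\le c^{-1/2}$. Then $X_2X_3$ is bounded by~\eqref{eq:constraints}, and $X_2-X_3$ is constant. So $\tau$ stays bounded.
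\end{proof}

\begin{dfn}\label{dfn:pi}
For $m\in M^\circ$, let $T(m)$ be the value of $\tau$ at $h=1$ on the leaf through $m$. Put $\pi_c=(u,v,T):M^\circ\to\R^3$, and write $L_{\mathbf b}\subseteq M^\circ$ for the fibre over $\mathbf b\in\R^3$.
\end{dfn}

By Lemmas~\ref{lem:coords} and~\ref{lem:global}, $(\pi_c,h):M^\circ\to\R^3\times\R^+$ is a real analytic principal $\SO(3)$-bundle. It is trivial since the base is contractible. The leaves in $M^\circ$ are exactly the sets $L_{\mathbf b}\cong\R\times\R\P^3$. For $c=0$ we have $T=\tau$, so $\pi_0$ is the map in Theorem~\ref{thm:main}(b).

\begin{remark}
For $c=0$, put $Z_i=rq_i$. Up to a linear change of the base, $\pi_0$ is
\[
\big(\Imm(Z_1Z_2Z_3),\ |Z_2|^2-|Z_3|^2,\ |Z_1|^2-|Z_3|^2\big),
\]
which is the formula for the Harvey--Lawson special Lagrangian fibration of $\C^3$.
\end{remark}

\subsection{The critical orbits}

Let $O_i(r)\cong\mathcal S^2$ be the orbit $\{x_i=1\}$ at radius $r>0$. By Lemmas~\ref{lem:gradient} and~\ref{lem:orbits}, the critical set of $\nu$ is the disjoint union of the two 3-dimensional submanifolds
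\begin{align*}
A_1&=\{(\ell,a):\bar\ell=\ell,\ \bar a=-a\}=\R\P^2\cup\bigcup_{r>0}O_1(r),\\
A_2&=\{(\ell,a):\ell\in\mathcal C,\ a\bar\ell\subseteq\bar\ell\}=\mathcal C\cup\bigcup_{r>0}\big(O_2(r)\cup O_3(r)\big),
\end{align*}
where $\R\P^2$ and $\mathcal C$ are omitted if $c=0$. On these, $\nu$ equals $\frac c2$ and $0$ respectively.

\begin{lem}\label{lem:hessian}
Let $m$ be a critical point, and let $H\cong\SO(2)$ be the identity component of its stabilizer. The normal space to the critical set at $m$ is the sum of two planes, on which $H$ acts with weights $\pm1$ and $\pm2$. The Hessian of $\nu$ acts on them by $-\lambda$ and $2\lambda$ respectively, for some $\lambda>0$.
\end{lem}

\begin{proof}
Suppose first that $m\in O_i(r)$. Then $H$ acts on the lines $[f_i],[f_j],[f_k]$ with weights $0,\pm1,\mp1$, so it rotates $\theta_i$ with weight $\pm2$ and $\theta_j,\theta_k$ with weight $\pm1$. The functions $p_j,p_k,q_j,q_k$ vanish on the critical set near $m$, and~\eqref{eq:dpdq} gives
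\[
\d q_k=p_i\theta_k+q_i\theta_j,\qquad \d p_j=-2q_i\bar\theta_i,\qquad |p_i|=|q_i|=1
\]
at $m$. So $q_k$ and $p_j$ are normal coordinates, of weights $\pm1$ and $\pm2$. By Schur's lemma the Hessian is a scalar on each of the two planes.

Write $O(l)$ for terms vanishing to order $l$ on the critical set. By~\eqref{eq:cofactor} we have $x_j=x_k+O(3)$, $n=O(2)$ and $x_i=1+O(2)$. Hence $\Sigma=(b_j+b_k)x_k+O(3)$. Using~\eqref{eq:flow} and $|p_j|^2=1-x_i-x_k$, we find
\[
V|q_k|^2=-(b_j+b_k)|q_k|^2+O(3),\qquad V|p_j|^2=2(b_j+b_k)|p_j|^2+O(3).
\]
This proves the claim with $\lambda=2y(b_j+b_k)$. Explicitly,
\[
\lambda=4\sqrt{r^2+c}\ \text{ on }A_1,\qquad \lambda=\frac{2(2r^2+c)}{\sqrt{r^2+c}}\ \text{ on }A_2.
\]
For $c>0$ these have positive limits as $r\to0$, so the claim holds on $\R\P^2$ and $\mathcal C$ by continuity.
\end{proof}

\subsection{SO(3)-invariant coassociative 4-folds}\label{sub:leaves}

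Let $O$ be a critical orbit other than $\R\P^2$, so that its stabilizer is $\SO(2)$. By Lemma~\ref{lem:hessian}, its stable manifold $N_1(O)$ and its unstable manifold $N_2(O)$ are the plane bundles over $\SO(3)/\SO(2)$ of weights 1 and 2. Thus
\[
N_1(O)\cong T^*\mathcal S^2,\qquad N_2(O)\cong\mathcal O_{\C\P^1}(-4).
\]
Each consists of $O$ and one leaf, so each is coassociative. The action is free on $N_1(O)\setminus O$, which is therefore one of the leaves $L_{\mathbf b}$.

\paragraph{Leaves outside $M^\circ$.} Off the zero section we have $\Sigma=0$ on these leaves, so the $X_i$ are constant and $Vs=4n>0$. By Lemma~\ref{lem:orbits}, the complete list is as follows.
\begin{itemize}
\item The sets on which $x_j=x_k=0$, $x_i<1$ and $X_i$ is a positive constant. Such a leaf starts from the orbit $O_i(r_0)$ with the same value of $X_i$, and $r$ increases along it from $r_0$ to $\infty$. Its closure is $N_2(O_i(r_0))$, which is thus properly embedded.
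\item For $c>0$, the set $\C\P^2\setminus(\mathcal C\cup\R\P^2)$. Here $\nu=\frac c2|p_1|^2$, so this leaf runs from $\mathcal C$ to $\R\P^2$. The stable manifold of $\R\P^2$ is therefore $\C\P^2\setminus\mathcal C$.
\item The set $C_+$. For $c>0$ it starts from $\R\P^2$, and its closure is $\mathcal E$.
\end{itemize}
In the first and third cases $\nu\to+\infty$ as $r\to\infty$.

\paragraph{Leaves in $M^\circ$.} By~\eqref{eq:ode}, the limits $X_i^0=\lim_{h\to0}X_i\geq0$ exist on each $L_{\mathbf b}$.

\begin{lem}\label{lem:ends}
The following hold on each leaf $L_{\mathbf b}$.
\begin{itemize}
\item[(a)] As $h\to\infty$, we have $r\to\infty$, $x_i=\frac49+O(r^{-2}\log r)$ and $\nu\to-\infty$.
\item[(b)] If at most one $X_i^0$ vanishes, then as $h\to0$ we have $r\to\infty$, $x_i=O(r^{-2})$ and $\nu\to+\infty$.
\item[(c)] If at least two $X_i^0$ vanish, then $L_{\mathbf b}=N_1(O)\setminus O$ for a critical orbit $O\neq\R\P^2$, except that $L_{\mathbf b}=C_-$ when $c=0$ and $\mathbf b=0$.
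\end{itemize}
\end{lem}

\begin{proof}
(a) Since $h\le y$, we have $r\to\infty$, and so $\d X_i/\d X_j\to1$. The first equation in~\eqref{eq:constraints} then gives $X_i\sim h^{2/3}$, and the second gives $r\sim\frac32h^{1/3}$. Thus $\d\tau/\d h=O(r^{-3})=O(h^{-1})$ and $\tau=O(\log h)$. Returning to~\eqref{eq:constraints}, we obtain $X_i=h^{2/3}+O(\log h)$ and $r^2=\frac94h^{2/3}+O(\log h)$. This gives the estimate for $x_i$. Finally $n\to-\frac13$, so $\nu\to-\infty$.

(b) Some product $X_jX_k$ has a positive limit, and $2h\ge X_jX_k/\sqrt{W_i}$. So $r\to\infty$. The $X_i$ are bounded, so $x_i=O(r^{-2})$ and $n\to1$.

(c) Here $u=0$, so~\eqref{eq:constraints} gives
\begin{equation}\label{eq:two}
2=\sum\Big(\frac{X_jX_k}{X_iW_i}\Big)^{1/2}.
\end{equation}
Suppose that $r\to\infty$ as $h\to0$. By l'H\^opital's rule, the ratio of any two of the $X_i$ that tend to zero tends to 1. Hence each $X_jX_k/X_i$ is bounded, which contradicts~\eqref{eq:two}. So $r$ is bounded along a sequence $h\to0$. If $c=0$ and $\mathbf b\ne0$, the formula for $\pi_0$ also bounds $r$ away from zero. Outside the exceptional case, then, the trajectories in $L_{\mathbf b}$ have accumulation points, and by \L ojasiewicz's theorem they converge to a critical orbit. This is not $\R\P^2$, whose stable manifold misses $M^\circ$. If $c=0$ and $\mathbf b=0$, then $X_i=h^{2/3}$ and $r=\frac32h^{1/3}$, so $x_i=\frac49$.
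\end{proof}

In particular each $N_1(O)$ is properly embedded, and so is each leaf in case (b).

\subsection{The fibration}

For $c>0$ it remains to extend $\pi_c$ across the complement of $M^\circ$.

\begin{prop}\label{prop:extend}
For $c>0$, the map $\pi_c$ extends to an invariant map $M\to\R^3$ which is constant along gradient trajectories and is locally $C^{3,\alpha}$ for all $\alpha<1$.
\end{prop}

\begin{proof}
Let $\mathcal R$ be the set of points near which $\pi_c$ has an extension with this regularity. Since $M^\circ$ is dense, the local extensions are unique and patch together to an invariant first integral on $\mathcal R$. The set $\mathcal R$ is open, contains $M^\circ$, and is preserved by $\SO(3)$ and by the gradient flow.

We claim that a critical point $m$ lies in $\mathcal R$ if the rest of its stable manifold does. Consider the geodesic slice to the orbit at $m$. By Lemma~\ref{lem:hessian} it is a neighbourhood of the origin in $\R\times\C^2$, on which $H$ acts as in Lemma~\ref{lem:saddle}, and the $t$-axis lies in the critical set. Project $\nabla\nu$ to the slice along the Killing fields orthogonal in $\mathfrak{so}(3)$ to the Lie algebra of $H$, and divide by $\lambda(t)$. This gives an $H$-invariant vector field $Y$ with linearization $Y_0$ along the axis, because those Killing fields are tangent to the critical set. Invariant first integrals of $\nabla\nu$ restrict to first integrals of $Y$.

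If $m\in A_1$, consider the involution $(\ell,a)\mapsto(\bar\ell,-\bar a)$. It conjugates the frame and exchanges $[f_2]$ and $[f_3]$, so it preserves $g_c$ and $\nu$. It commutes with $\SO(3)$ and its fixed set is $A_1$. Hence it acts on the slice by $(t,z,w)\mapsto(t,-z,-w)$, and hypothesis (i) of Lemma~\ref{lem:saddle} holds. If $m\in A_2$, use the eigenvalue $t'$ of $a$ on $\bar\ell$ as a coordinate on the axis. By~\eqref{eq:v}, $v=-t'\sqrt{t'^2+c}$ there, so hypothesis (ii) holds.

Let $I$ be the first integral given by Lemma~\ref{lem:saddle}, and use the coordinates of its proof. Fix a small $\epsilon>0$ and let $\Gamma$ be the circle $\{t=0,\ |z|=\epsilon,\ w=0\}$, which lies in $\mathcal R$. Near $\Gamma$, the map $I$ is a smooth submersion whose fibres are tangent to $Y$ and to the $H$-orbits. So $\pi_c=\Psi\circ I$ near $\Gamma$, for a $C^{3,\alpha}$ map $\Psi$ defined near $I(\Gamma)=I(0)$. By~\eqref{eq:ideals}, every point with $z\neq0$ close enough to the origin flows backwards to a point close to $\Gamma$. Therefore $\pi_c=\Psi\circ I$ at all points of $M^\circ$ in the slice near $m$. Thus $\Psi\circ I$ provides the extension, and the claim follows.

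The claim applies at once to every critical orbit other than $\R\P^2$. Hence $\mathcal R$ contains the unstable manifolds of these orbits, including $\C\P^2\setminus\R\P^2$. The claim now applies to $\R\P^2$, and so $\mathcal R$ contains $\mathcal E$. By the list in \S\ref{sub:leaves}, $\mathcal R=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c>0$, and let $\Delta_c$ be the image of the critical set under $\pi_c$. The fibre over $\mathbf b$ meets $M^\circ$ in the single leaf $L_{\mathbf b}$. A critical orbit $O\ne\R\P^2$ lies in this fibre exactly when $L_{\mathbf b}=N_1(O)\setminus O$, so distinct such orbits lie in distinct fibres. The orbit $\R\P^2$ lies in the same fibre as $\mathcal C$; call its image $\mathbf b_0$. Every leaf outside $M^\circ$ lies in the fibre of the critical orbit from which it starts. Statements (i)--(iii) now follow from \S\ref{sub:leaves} and the remarks after Definition~\ref{dfn:pi}.

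Next we identify $\Delta_c$. The function $u$ vanishes on the critical set, and $v$ identifies $A_2/\SO(3)$ with $\R$. So $\pi_c(A_2)$ is the graph of a continuous function $\gamma$, with $\mathbf b_0=(0,0,\gamma(0))$. On the leaves with $u=v=0$ we have $X_1X_2^2=h^2$ and $\tau=X_1-X_2$, and the solutions of the scalar equation~\eqref{eq:ode} are ordered by $T$. On $L_{\mathbf b_0}$ all $X_i^0$ vanish. On the leaf converging to $O_1(r)$ we have $\tau\to r^2>0$, so $T>\gamma(0)$. Conversely, if $T>\gamma(0)$, then for each $h$ the value of $X_2=X_3$ is smaller than on $L_{\mathbf b_0}$. By Lemma~\ref{lem:ends}(c) the leaf converges to a critical orbit with $v=0$ other than $\mathcal C$ and $\R\P^2$, that is, to some $O_1(r)$. This proves (a).

For $c=0$ the map $\pi_0$ is already defined on all of $M_0$, and the same description of the fibres applies. The orbits $O_1(r)$, $O_2(r)$, $O_3(r)$ map to $(0,0,r^2)$, $(0,r^2,-\frac12r^2)$, $(0,-r^2,-\frac12r^2)$, and the cones $C_\pm$ make up the fibre over the origin. This proves (b).

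For (c), the quotient of each fibre by $\SO(3)$ is a broken gradient line, along which $\nu$ increases strictly from $-\infty$ to $+\infty$. The one exception is $C_-\sqcup C_+\subseteq M_0$, where the value 0 is omitted. So $(\pi_c,\nu)$ induces a continuous bijection between the stated spaces. By invariance of domain, it suffices to check that $M/\SO(3)$ is a topological 4-manifold.

A finite stabilizer fixes $\nabla\nu$ and preserves the orientation of the slice, so the local quotient is the product of $\R$ with the quotient of $\R^3$ by a finite rotation group. This is homeomorphic to $\R^4$. For stabilizer $\SO(2)$, the functions $(t,z^2w,|z|^2-|w|^2)$ identify the quotient of the slice with an open set in $\R^4$. For stabilizer $\OO(2)$ we divide further by an involution which reverses $t$ and reflects $z^2w$. This is a rotation through $\pi$ in a plane, and the quotient is again a manifold.

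Finally, let $\beta$ be a compactly supported 4-form. Let $\phi$ be its value on the oriented coassociative plane spanned by $K_1,K_2,K_3,\nabla\nu$. Let $\bar\phi$ be the integral of $\phi$ over $\SO(3)$, with respect to the Haar measure determined by $K_1,K_2,K_3$, regarded as a function on $\R^4$. The multiplicities in (c) are the orders of the stabilizers along the leaves. So by Lemma~\ref{lem:gradient}, the integral of $\beta$ over the weighted fibre above $\mathbf b$ is
\[
\frac14\int_\R\bar\phi(\mathbf b,\nu)\,\d\nu.
\]
The function $\bar\phi$ is bounded, has compact support, and is continuous where $\nu\ne0,\frac c2$. By dominated convergence the integral is continuous in $\mathbf b$.
\end{proof}

\subsection{Riemannian geometry on the fibres}

We use the term \emph{asymptotically conical} as in~\cite[Definition 2.3]{KL}.

\begin{prop}\label{prop:AC}
Let $c\ge0$. On every end of a fibre component along which $r\to\infty$, the induced metric is asymptotically conical with rate $-2$. A smooth fibre has two ends, with asymptotic cones $C_-$ and the 4-fold cover $\R^+\times\SO(3)$ of $C_+$. The asymptotic cones of $N_1$, $N_2$ and $\mathcal E$ are $C_-$, a double cover of $C_+$, and $C_+$, respectively.
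\end{prop}

\begin{proof}
By \S\ref{sub:leaves}, along each such end either $x_i=O(r^{-2})$ for all $i$, or $x_i=\frac49+O(r^{-2}\log r)$ for all $i$ and $\Imm Q=u/y=O(r^{-3})$. At $U=1$ we have $\d q_i=\theta_i-\bar\theta_i$, so $\sum x_i$ is comparable to the squared distance to $L_+$ in $\F$. Near $L_-$ the functions $(x_1,x_2,x_3,Q)$ embed the orbit space. In either case, then, the projection of the end to $\F$ lies within distance $O(r^{-1})$ of $L_\pm$.

Since $n\neq0$ on $L_\pm$, we can parametrize a trajectory in the end by $s$. By~\eqref{eq:thetaV}, its projection $m(s)\in\F$ satisfies $s\,\d m/\d s=\Xi(m,c/s)$, where $\Xi$ is smooth near $L_\pm\times\{0\}$. The field $\Xi$ vanishes on $L_\pm\times\{0\}$, because $C_\pm$ are leaves for $c=0$ and $\nabla\nu$ is orthogonal to the orbits. Hence all derivatives of $m$ with respect to $\log s$ are $O(r^{-1})=O(R^{-2})$. It follows that $m(s)$ converges at this rate, with all such derivatives, to a point of $L_\pm$. The end is swept out by the $\SO(3)$-translates of the trajectory, and $g_c-g_0=O(R^{-4})$ with all scaled derivatives. This gives the result, with the covering degrees determined by Table~\ref{table:orbits}.
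\end{proof}

\section{Uniqueness and optimal regularity}\label{sec:sharp}

In this section we show that neither the fibres nor the regularity in Theorem~\ref{thm:main} result from the choices we made.

\begin{thm}\label{thm:sharp}
Let $\pi$ be a genuine coassociative fibration, with base $\mathcal B$, of $(M,\varphi_c)$ for some $c>0$ or of $(M_0,\varphi_0)$. Suppose that every fibre is preserved by a connected subgroup $G\subseteq\SU(3)$ with $\dim G\ge3$.
\begin{itemize}
\item[(a)] The group $G$ is conjugate to $\SO(3)$. If $G=\SO(3)$, then $\pi=\Psi\circ\pi_c$ for a continuous map $\Psi:\R^3\to\mathcal B$ with discrete fibres.
\item[(b)] If $c>0$, then $\pi$ is not of class $C^4$.
\end{itemize}
\end{thm}

\subsection{The symmetry group}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
As $\SU(3)$ has rank two, $G$ is non-abelian, so it contains a conjugate of $\SU(2)$ or of $\SO(3)$. Since $\mathfrak{so}(3)$ is maximal in $\mathfrak{su}(3)$, either $G$ is conjugate to $\SO(3)$ or it contains a conjugate of $\SU(2)$. It is therefore enough to consider $G=\SU(2)$ and $G=\SO(3)$.

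The set of points at which a fibre fails to be a coassociative submanifold is invariant and has zero 3-dimensional measure. So it contains no 3-dimensional orbit. By Lemma~\ref{lem:gradient}, $\pi$ is constant along the gradient trajectories of the multi-moment map.

Suppose that $G=\SU(2)$, fixing the third coordinate, and let $\mu_i$ be the squared modulus of the third entry of $f_i$. By~\cite[\S\S6.5 and 6.7]{KL}, $\varphi_c$ vanishes on the orbits, and the multi-moment map is a non-zero multiple of
\[
r^2(\mu_1\mu_2+\mu_2\mu_3+\mu_3\mu_1)+\tfrac c2\mu_1(2-\mu_1).
\]
(In the coordinates used there, $\mu_1=\cos^2\alpha$ and $4\mu_2\mu_3=\sin^4\alpha\sin^2\gamma$.) This function has a minimum along $\{r>0,\ \mu_3=1\}\cong\R^+\times\mathcal S^2$, which is non-degenerate in the four normal directions. The unstable manifold of each of these 2-spheres is 6-dimensional. By continuity it lies in a single fibre of $\pi$, which is impossible.

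So $G=\SO(3)$, and $\pi$ is constant on every $L_{\mathbf b}$. Since $\pi_c:M^\circ\to\R^3$ is a trivial bundle, $\pi=\Psi\circ\pi_c$ on $M^\circ$ for a continuous $\Psi$, and by density this holds everywhere. Each fibre of $\pi$ meets $M^\circ$ in a 4-dimensional submanifold, so $\Psi$ has discrete fibres.
\end{proof}

\subsection{A logarithmic obstruction}

\begin{prop}\label{prop:log}
Let $c>0$, and let $F$ be an $\SO(3)$-invariant $C^4$ function on $M$ which is constant on each leaf. Then $F$ is constant on $A_1$.
\end{prop}

\begin{proof}
Fix $\xi_0>0$. We show that the derivative of $\xi\mapsto F(O_1(\sqrt\xi))$ vanishes at $\xi_0$.

\emph{Step 1: the equation on $\{v=0\}$.} On this set put $\xi=X_1$ and $\kappa=u^2/h^2$, and let $\phi(s)=(s+c)^{-1/2}$. By~\eqref{eq:constraints}, we have $X_2=X_3=h\sqrt{(1+\kappa)/\xi}$ and
\[
1=\frac{h(1+\kappa)\phi(s)}{2\xi}+\sqrt{\frac{\xi(1+\kappa)}s}.
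\]
This determines $s$ as a real analytic function of $(\xi,h,\kappa)$ near $(\xi_0,0,0)$, with
\[
s=\xi(1+\kappa)+h(1+\kappa)^2\phi\big(\xi(1+\kappa)\big)+O(h^2).
\]
Along a leaf we therefore have $\d\kappa/\d h=-2\kappa/h$ and
\begin{equation}\label{eq:xi}
\frac{\d\xi}{\d h}=\phi(s)=\phi\big(\xi(1+\kappa)\big)+h(1+\kappa)^2(\phi\phi')\big(\xi(1+\kappa)\big)+O(h^2).
\end{equation}

\emph{Step 2: the resonant term.} For $\kappa=0$, equation~\eqref{eq:xi} is regular at $h=0$. Let $B(\xi,h)=\xi-h\phi(\xi)+O(h^2)$ be the value at $h=0$ of its solution through $(\xi,h)$. For general $\kappa$ we then have $\d B/\d h=\kappa\,\mathcal G(B,h,\kappa)$ with $\mathcal G$ real analytic, and
\[
\mathcal G(B,h,0)=\big(1-h\phi'(\xi)\big)\Big(\xi\phi'(\xi)+h\big(2(\phi\phi')(\xi)+\xi(\phi\phi')'(\xi)\big)\Big)+O(h^2).
\]
Substituting $\xi=B+h\phi(B)+O(h^2)$ gives
\begin{equation}\label{eq:residue}
\rho(B):=\partial_h\mathcal G(B,0,0)=\phi(B)\big(3\phi'(B)+2B\phi''(B)\big)=-\frac{3c}{2(B+c)^3}\ne0.
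\end{equation}
Let $k(B,\kappa)=O(\kappa)$ be the real analytic solution of $k-2\kappa\,\partial_\kappa k=\kappa\,\mathcal G(B,0,\kappa)$, obtained by dividing the coefficient of $\kappa^l$ on the right by $1-2l$. Then $\Lambda=B-hk(B,\kappa)$ satisfies
\begin{equation}\label{eq:Lambda}
\frac{\d\Lambda}{\d h}=\rho(B)\,h\kappa+O(h^2\kappa+h\kappa^2).
\end{equation}
Fix small $\epsilon,\kappa_0>0$, and follow a leaf from $(\xi,h,\kappa)=(\xi_0,h_0,\kappa_0)$ to $h=\epsilon$. On the way $\kappa=u^2/h^2\le\kappa_0$ and $B=\xi_0+O(h)$. Integrating~\eqref{eq:Lambda} gives, as $h_0\to0$,
\begin{equation}\label{eq:log}
\Lambda|_{h=\epsilon}=\Lambda(\xi_0,h_0,\kappa_0)+\rho(\xi_0)\,u^2\log(1/h_0)+O(u^2).
\end{equation}

\emph{Step 3: a test curve.} Let $\vartheta=\arctan\sqrt{\kappa_0}$, and for small real $\delta$ let $\varrho(\delta)$ be the root of $\varrho^2-\varrho\cos\vartheta+\frac12\delta^2=0$ with $\varrho(0)=\cos\vartheta$. Put
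\[
q_1=\varrho e^{\sqrt{-1}\,\vartheta},\qquad q_2=q_3=\delta,\qquad p_1=(\delta^2-\bar q_1)/q_1,\qquad p_2=p_3=q_1-1,\qquad r=\sqrt{\xi_0}/\varrho.
\]
Then $2\Ree Q=\sigma$. By the proof of Lemma~\ref{lem:orbits}, and by continuity at $\delta=0$, these formulae define a real analytic curve of symmetric matrices in $\SU(3)$. We lift it to a real analytic curve $m(\delta)$ in $M$. For $\delta\ne0$ this curve has $v=0$, $\xi=\xi_0$ and $\kappa=\kappa_0$, and each of $h$ and $u$ is $\delta^2$ times a positive analytic function. In particular $\Lambda_0(\delta)=\Lambda(m(\delta))=\xi_0+O(\delta^2)$ is analytic in $\delta$.

On the section $\{v=0,\ h=\epsilon\}$ of the orbit space, $(\Lambda,u)$ are analytic coordinates near $(\xi_0,0)$. Write $F=\tilde F(\Lambda,u)$ there, with $\tilde F$ of class $C^4$. Since $F$ is constant on leaves,~\eqref{eq:log} gives
\[
F(m(\delta))=\tilde F\big(\Lambda_0(\delta),u(\delta)\big)+C\rho(\xi_0)\,\partial_\Lambda\tilde F(\xi_0,0)\,\delta^4\log(1/|\delta|)+O(\delta^4)
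\]
for a constant $C>0$. The left hand side and the first term on the right are $C^4$ in $\delta$, so each is a cubic polynomial up to $O(\delta^4)$. By~\eqref{eq:residue}, this forces $\partial_\Lambda\tilde F(\xi_0,0)=0$.

Finally, on a leaf with $u=v=0$ the function $\Lambda=B$ is constant, and the leaf converges to $O_1(\sqrt B)$. So $\tilde F(B,0)=F(O_1(\sqrt B))$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
By (a) we may take $G=\SO(3)$. Suppose that $\pi$ is $C^4$. Applying Proposition~\ref{prop:log} to its composition with each smooth function on $\mathcal B$, we see that $\pi$ is constant on $A_1$. Then $\Psi$ is constant on the ray $\pi_c(A_1)$, although its fibres are discrete.
\end{proof}

The coefficient~\eqref{eq:residue} vanishes exactly when $c=0$. This explains why the cone has three real analytic first integrals which separate the fibres, while the complete manifold does not.

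\begin{remark}\label{rmk:open}
Theorem~\ref{thm:sharp} leaves open whether $M$ has a $C^\infty$ coassociative fibration with less symmetry. The most interesting case would be a Kovalev--Lefschetz fibration~\cite{Don}, whose critical points are modelled on $(t,z_1^2+z_2^2+z_3^2)$. The subgroup of $\SU(3)$ preserving each fibre of such a map has dimension at most one. To see this, let a circle preserve each fibre and fix a point. If the point is regular, the circle fixes three independent covectors there. If it is critical, the circle fixes $\d t$ and acts on the kernel $\C^3$ of the differential through $\SO(3,\C)$, so it also fixes a complex line. In both cases its fixed set has dimension at least three. But a closed subgroup of $\SU(3)$ of dimension at least two contains a circle with three distinct weights on $\C^3$, and the fixed set of such a circle in $M$ consists of three lines.
\end{remark}

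\end{document}
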